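\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[lem]{Remarks}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\trace}{trace}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the spectral Bonnet--Myers theorem]{A short proof of the Bonnet--Myers theorem under a spectral Ricci curvature assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be the lowest eigenvalue of the Ricci tensor of a closed Riemannian manifold. Carron and Rose showed that, for small $\eps$, positivity of the operator $\eps\Delta+\rho$ bounds the diameter and forces the fundamental group to be finite. We deduce both statements from one application of the Bochner formula, to a function whose gradient has length equal to a power of the ground state. The argument is pointwise, and it gives the optimal diameter constant.
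\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
By the Bonnet--Myers theorem, a positive lower bound on the Ricci curvature controls the diameter and the fundamental group of a closed manifold. These conclusions persist in the presence of some negative curvature, as long as a Schr\"odinger operator built from the Ricci tensor remains positive. Results of this kind have been obtained through stochastic analysis (\cite{Li}), conformal geometry (\cite{ShenYe,HongWang}), Sobolev inequalities and Green kernels (\cite{CR}), and $\mu$-bubbles (\cite{Xu,AX}).

One textbook proof of the classical theorem applies the Bochner formula to a function $r$ with $|dr|=1$. The purpose of this note is to show that the same proof gives the spectral theorem, once the equation $|dr|=1$ is replaced by $|dr|=u^\eps$, where $u$ is the ground state.

\subsection{}
We fix the notation. Throughout, $(M^n,g)$ is a closed connected Riemannian manifold of dimension $n\ge3$, and $\widetilde M$ is its universal cover with the lifted metric. We write $\rho(x)$ for the lowest eigenvalue of $\Ric_x$; this is a continuous function. The Laplacian $\Delta=-\trace\nabla d$ is non-negative, and $\eps\Delta+\rho\ge\lambda$ means
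$$\forall v\in C^\infty(M)\colon\quad \int_M\left(\eps|dv|^2+\rho v^2\right)\ge\lambda\int_M v^2 .$$
We use three textbook facts (see for instance \cite{Petersen} for the first and the third).
\begin{enumerate}[(a)]
\item The Bochner formula: every smooth function $r$ satisfies
$$\langle d\Delta r,dr\rangle=\tfrac12\Delta|dr|^2+|\nabla dr|^2+\Ric(\nabla r,\nabla r).$$
\item For $\eps>0$ and $q\in C^\infty(M)$, the lowest eigenvalue of $\eps\Delta+q$ has a smooth positive eigenfunction.
\item Two points $x\ne y$ of a complete connected Riemannian manifold are joined by a minimizing geodesic. Near each interior point of this geodesic, the distance from $x$ is smooth and has a gradient of length one. Along the geodesic, this gradient is the unit tangent vector.
\end{enumerate}

\subsection{}
The result to be proved is the following theorem of G.~Carron and C.~Rose (\cite[Theorem A]{CR}).

\begin{theo}\label{A}
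Let $(M^n,g)$ be closed and connected, with $n\ge 3$.
\begin{enumerate}[i)]
\item If $0\le\eps<\frac3{n+4}$, $k>0$ and $\eps\Delta+\rho\ge(n-1)k^2$, then $\diam M\le C(n,\eps)\frac\pi k$, for an explicit constant $C(n,\eps)$ that tends to $1$ as $\eps\to0$.
\item If $0\le\eps\le\frac1{n-2}$ and $\eps\Delta+\rho\ge\lambda$ for some $\lambda>0$, then $\pi_1(M)$ is finite.
\end{enumerate}
\end{theo}

Both parts follow at once from a stronger estimate, which goes back to Y.~Shen and R.~Ye (\cite[Corollary 1]{ShenYe}) and which we prove from (a), (b) and (c) alone.

\begin{theo}\label{B}
If $0\le\eps<\frac4{n-1}$, $k>0$ and $\eps\Delta+\rho\ge(n-1)k^2$ on $M$, then
$$\diam\widetilde M\le C(n,\eps)\,\frac\pi k,\qquad\text{where}\quad C(n,\eps)=\sqrt{\frac{1-\frac{n-2}{n-1}\,\eps}{1-\frac{n-1}{4}\,\eps}}\ .$$
\end{theo}

\begin{rems}\leavevmode
\begin{enumerate}
\item In \cite{CR} the two parts of Theorem~\ref{A} have separate proofs. The first combines a Sobolev inequality with a theorem of D.~Bakry and M.~Ledoux. The second iterates gradient estimates for the Green kernel of $\widetilde M$. Finiteness of $\pi_1(M)$ for $\eps\le1$ also follows from earlier probabilistic work of X.-M.~Li (\cite[Corollary 3]{Li}). The proofs of K.~Xu (\cite{Xu}) and of G.~Antonelli and K.~Xu (\cite{AX}) rest on the existence and regularity of $\mu$-bubbles.

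\item The shortest earlier proofs that we know use minimizing geodesics of the metric $\hat g=e^{2\varphi}g$, where $\varphi=\eps\log u$ and $u$ is the ground state. We take this metric from \cite{ShenYe}; the idea originates with R.~Schoen and S.-T.~Yau (\cite{SchoenYau}) and D.~Fischer-Colbrie (\cite{FC}). Shen and Ye start from the second variation of $\hat g$-length. They insert the conformal transformation law of the Ricci tensor, rewrite the Hessian of $\varphi$ by means of the geodesic equation, change the parameter and the test function, and integrate by parts. A version of this computation carried out in the metric $g$ can be found in \cite[Section 2]{ALS}.

\item The closest work is that of H.~Hong and G.~Wang. Inequality \eqref{riccati} below, and the completion of the square that follows it, appear with other sign conventions in \cite[Proposition 2.1 and Lemma 3.1]{HongWang}. They are reached there from the Riccati equation of $\hat g$, the conformal laws for the Ricci tensor and the Hessian, and a weighted polar Jacobian. The same paper shows that $C(n,\eps)$ is optimal.

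\item Our contribution is the shortcut provided by Lemma~\ref{bochner}: we apply the Bochner formula of $g$ to the distance function of $\hat g$. The term $\Delta|dr|^2$, which vanishes in the classical proof, then produces the Laplacian in the hypothesis. The remaining second derivatives of $\varphi$, which the proofs in (2) and (3) introduce and must then remove, never appear. We need neither the connection nor the curvature of $\hat g$, and we use no variation formula, Jacobian, test function or integration by parts.
\end{enumerate}
\end{rems}

Section~2.1 contains the pointwise inequality, and Section~2.2 the proof of Theorem~\ref{B}. In Section~2.3 we deduce Theorem~\ref{A}, and we note that the same inequality gives its second part in the optimal range of $\eps$.

\section{A Bochner inequality and its consequences under a spectral hypothesis}

\subsection{Bochner inequality}
The following lemma holds on any Riemannian $n$-manifold. The Hessian is estimated as in S.-T.~Yau's proof of the refined Kato inequality (\cite{Yau}).

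\begin{lem}\label{bochner}
Let $r$ be a smooth function without critical points on an open set. Write
$$|dr|=e^{\varphi},\qquad \nu=e^{-\varphi}\nabla r,\qquad m=e^{-\varphi}\Delta r,$$
and let a prime denote the derivative along the unit vector field $\nu$. Then
$$m'\ge\Delta\varphi+\rho+\frac{(m+\varphi')^2}{n-1}-(m+\varphi')\varphi'.$$
\end{lem}

\begin{proof}
Let $A=e^{-\varphi}\nabla dr$, so that $\trace A=-m$. We have $\Delta r=e^\varphi m$ and $\frac12\Delta e^{2\varphi}=e^{2\varphi}(\Delta\varphi-2|d\varphi|^2)$. Hence the Bochner formula, divided by $e^{2\varphi}$, reads
\begin{equation}\label{identity}
m'+m\varphi'=\Delta\varphi-2|d\varphi|^2+|A|^2+\Ric(\nu,\nu).
\end{equation}
Differentiating $|dr|^2=e^{2\varphi}$ gives $A(\nu,\cdot)=d\varphi$. So, in an orthonormal basis beginning with $\nu$, the first row and the first column of $A$ both equal $d\varphi$, and their common entry is $\varphi'$. The other $n-1$ diagonal entries add up to $-(m+\varphi')$. By the Cauchy--Schwarz inequality,
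$$|A|^2\ge2|d\varphi|^2-(\varphi')^2+\frac{(m+\varphi')^2}{n-1}.$$
Insert this and $\Ric(\nu,\nu)\ge\rho$ into \eqref{identity}.
\end{proof}

\subsection{Diameter estimate}

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume $\eps>0$, because the hypothesis is preserved when $\eps$ increases and $C=C(n,\eps)$ is continuous in $\eps$.

Fix $\kappa\in(0,k)$ and a smooth function $q$ with $\rho-(n-1)(k^2-\kappa^2)\le q\le\rho$. Then $\eps\Delta+q\ge(n-1)\kappa^2$, so (b) provides a smooth $u>0$ with $\eps\Delta u+\rho u\ge(n-1)\kappa^2u$. The function $\varphi=\eps\log u$ satisfies
\begin{equation}\label{ground}
\Delta\varphi+\rho=\frac{\eps\Delta u+\rho u}{u}+\frac{|d\varphi|^2}{\eps}\ge(n-1)\kappa^2+\frac{|d\varphi|^2}{\eps}.
\end{equation}

Lift $\varphi$ to $\widetilde M$. The metric $\hat g=e^{2\varphi}g$ is complete, since it is lifted from a closed manifold. Given $x\neq y$ in $\widetilde M$, let $r$ be the $\hat g$-distance from $x$, and let $\gamma\colon[0,\ell]\to\widetilde M$ be a minimizing $\hat g$-geodesic from $x$ to $y$, parametrized by $g$-arclength. Thus $d_g(x,y)\le\ell$. By (c), near $\gamma((0,\ell))$ the function $r$ is smooth and $|dr|_{\hat g}=1$, that is,
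$$|dr|_g=e^\varphi .$$
We apply Lemma~\ref{bochner} to $r$, in the metric $g$. The gradients of $r$ for $g$ and $\hat g$ point in the same direction, so $\nu=\dot\gamma$ along $\gamma$, and the prime is the derivative in the parameter of $\gamma$. Using \eqref{ground} and $|d\varphi|^2\ge(\varphi')^2$, we obtain on $(0,\ell)$
\begin{equation}\label{riccati}
(n-1)m'\ge(n-1)^2\kappa^2+m^2-(n-3)m\varphi'+\beta(\varphi')^2,
\end{equation}
where $\beta=\frac{n-1}{\eps}-(n-2)$.

As $\eps<\frac4{n-1}$, we have $4\beta-(n-3)^2=\frac{4(n-1)}{\eps}-(n-1)^2>0$. Completing the square in $\varphi'$, we see that the last three terms of \eqref{riccati} add up to at least $\big(1-\frac{(n-3)^2}{4\beta}\big)m^2=m^2/C^2$. Therefore
\begin{equation}\label{arctan}
(n-1)m'\ge(n-1)^2\kappa^2+\frac{m^2}{C^2},\qquad\text{that is,}\qquad\left(\arctan\frac{m}{(n-1)\kappa C}\right)'\ge\frac\kappa C .
\end{equation}
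The arctangent takes its values in an interval of length $\pi$, so $d_g(x,y)\le\ell\le C\pi/\kappa$. Now let $\kappa\to k$.
\end{proof}

\subsection{Finiteness of the fundamental group}

\begin{proof}[Proof of Theorem~\ref{A}]
For $n\ge3$, both $\frac3{n+4}$ and $\frac1{n-2}$ are smaller than $\frac4{n-1}$. So Theorem~\ref{B} applies in both cases, with $(n-1)k^2=\lambda$ in the second. Part i) follows because $\diam M\le\diam\widetilde M$ and $C(n,\eps)\to1$ as $\eps\to0$. In part ii), $\widetilde M$ is complete and bounded, hence compact. The fibres of the covering $\widetilde M\to M$ are then finite, and so is $\pi_1(M)$.
\end{proof}

The following complement is not needed for Theorem~\ref{A}. It is due to Antonelli and Xu (\cite[Theorem 1]{AX}), who also showed that the threshold cannot be raised. The integrating factor in the proof is the one used in \cite[Lemma 2.2]{HongWang}.

\begin{prop}
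Part ii) of Theorem~\ref{A} holds for $0\le\eps\le\frac{n-1}{n-2}$.
\end{prop}

\begin{proof}
We may take $\eps=\frac{n-1}{n-2}$ and $\lambda=(n-1)k^2$. The derivation of \eqref{riccati} used no upper bound on $\eps$, and now $\beta=0$. Scale $u$ so that $\varphi\ge0$, and set $a=\frac{n-3}{n-1}$, $K=\max_Me^{a\varphi/2}$ and $z=e^{a\varphi}m$. Then \eqref{riccati} gives
$$(n-1)z'\ge e^{a\varphi}(n-1)^2\kappa^2+e^{-a\varphi}z^2\ge(n-1)^2\kappa^2+\frac{z^2}{K^2}.$$
This is \eqref{arctan} with $z$ and $K$ in place of $m$ and $C$. Hence $\diam\widetilde M\le K\pi/\kappa$, and $\pi_1(M)$ is finite.
\end{proof}

\end{document}
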